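# Persistence of sites unvisited by mutually repulsive random walkers at all densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability $S(t)$ that a site of a chain is not visited up to time $t$ by the repulsive walkers of Das, Dasgupta and Sen. For a stationary start we prove that $-\ln S(t)/\sqrt t$ converges at every density $\rho$ and identify the limit $\alpha$ as the minimum of an explicit action. The proof covers a class of interacting walkers and uses no integrability. A single integral bounds $\alpha$ to within a factor $\sqrt{2/3}$. The proposed mapping to independent walkers of density $\rho/(1-\rho)$ is correct through second order, and we find the third order term at which it fails. At close packing $\alpha$ diverges as $2\sqrt{2|\ln(1-\rho)|}$. If starting positions do not count as visited, $\alpha$ instead has a unique maximum, which is a kink.

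## I. Introduction: The original walker problem

A zero temperature quench of the ANNNI chain can leave a fixed number of domain walls, which wander without crossing. Das, Dasgupta and Sen [1] modelled these walls by repulsive walkers. Their simulations gave $S(t)\sim\exp(-\alpha t^\beta)$ with $\beta=0.50\pm0.02$. They argued that at low density $\alpha$ has the value for independent walkers [2] of density $\rho/(1-\rho)$. When starting positions were treated as unvisited, they observed a maximum of $\alpha$ near $\rho=0.55$.

Later work has concentrated on the simple exclusion process (SEP). Meerson, Vilenkin and Krapivsky [3] formulated target survival in macroscopic fluctuation theory, which is a non-rigorous saddle point method. Grabsch et al. [4] inferred the one-sided amplitude $\mathrm{Li}_{3/2}(4\rho(1-\rho))/(2\sqrt\pi)$ for $\rho\le1/2$. Sharma et al. [5] derived it within the same theory and proposed a continuation to $\rho>1/2$. McCulloch [6] solved a family of half-filled initial states that includes the quenched one.

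On the rigorous side, large deviations of occupation times are known for the SEP [7,8] and of additive functionals for zero-range processes [9]. These do not by themselves fix the probability that an occupation time is exactly zero.

The solutions [4–6] depend on the integrability of the SEP. They do not apply to the walkers of [1], whose jump rates depend on the neighbouring sites. In this paper we derive the amplitude from the microscopic dynamics for a class that contains both models, and then determine its dependence on the density.

## II. Persistence of unvisited sites: model and results

Time is measured in Monte Carlo steps. On an infinite chain, the rule $D_{ANN}$ of [1] moves a walker to a given vacant neighbour at rate $1/4$ if its other neighbour is vacant, and at rate $1/2$ otherwise. Detailed balance holds for the Gibbs state with weight $1/2$ per adjacent pair of walkers. We start from this state at density $0<\rho<1$ and put $r=\rho/(1-\rho)$. Independent initial positions are discussed in Sec. VI.

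### A. The random walker picture

Here $S_{RW}(t)$ is the probability that the origin is vacant throughout $[0,t]$. We prove that

$$\lim_{t\to\infty}\frac{-\ln S_{RW}(t)}{\sqrt t}=\alpha_{RW}(\rho)\in(0,\infty),\tag{1}$$

where $\alpha_{RW}$ is the minimum of the action (8) below. Thus $\beta=1/2$ exactly. Writing $r=2Y/(1-Y^2)$ with $0<Y<1$, we have at every density

$$\sqrt{\tfrac23}\,W\le\alpha_{RW}\le W,\qquad W=\int_0^Y\!\Big[\frac2y\ln\frac{(1+Y)(1-y)}{(1-Y)(1+y)}+\frac{4\ln(y/Y)}{1-y^2}\Big]^{1/2}dy.\tag{2}$$

At low density,

$$\alpha_{RW}=\frac2{\sqrt\pi}\big[r-\gamma r^3+o(r^3)\big],\qquad \gamma=\frac14-\frac{\sqrt{2\pi}}{24}\Big\langle\frac{MM'}{\sqrt{M^2+M'^2}}\Big\rangle\approx0.164.\tag{3}$$

Here $M$ and $M'$ are independent, and each is the largest modulus of three independent standard normal variables. The first term is the formula proposed in [1]. As $\rho\to1$,

$$\alpha_{RW}\sim2\sqrt{2\,|\ln(1-\rho)|}.\tag{4}$$

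### B. The spin picture

Here $S_{SP}(t)$ is the probability that no walker jumps onto the origin during $[0,t]$. Let $S_{occ}(t)$ be the probability that the origin stays occupied. Both have limits of the form (1), and

$$\alpha_{SP}=\min(\alpha_{RW},\alpha_{occ}).\tag{5}$$

The two branches cross at exactly one density $\rho_c$, where $\alpha_{SP}$ has a kink. Also $\alpha_{occ}\sim2\sqrt{2/\pi}\,(1-\rho)$ as $\rho\to1$. This proves the relation $\alpha_{SP}(1-\rho)/\alpha_{SP}(\rho)\to\sqrt2$ for $\rho\to0$ noticed in [1].

## III. Mapping to a system on a half-line

### A. The half-line system

Let $k_i\ge0$ particles occupy the sites $i=1,\dots,L$. A particle jumps from a site holding $k$ particles to a given neighbour holding $l$ at rate

$$c(k,l)=g(k)[1-\theta g(l)].\tag{6}$$

We assume $g(0)=0<g(1)\le g(2)\le\cdots$, $\bar g=\sup g<\infty$ and $0\le\theta<1/\bar g$. These are misanthrope processes [10], and $\theta=0$ gives zero-range processes. Write $g_i=g(k_i)$, $c_i=c(k_i,k_{i+1})$ and $c_i'=c(k_{i+1},k_i)$. Then $c_i-c_i'=g_i-g_{i+1}$.

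Detailed balance holds for products of the laws

$$\nu_z(k)=\frac{z^kw(k)}{Z(z)},\qquad w(k)=\prod_{j=1}^k\frac{1-\theta g(j-1)}{g(j)}.$$

The mean $q$ of $\nu_z$ takes all values in $[0,\infty)$. We regard the following as functions of $q$:

$$\phi=\langle g\rangle=\frac z{1+\theta z},\qquad \chi=\langle c\rangle=\phi(1-\theta\phi),\qquad \Theta(q)=\int_0^q\frac{\phi'}{2\sqrt\chi}.$$

Let $\mu$ be the product law of density $r$. The relative entropy per site with respect to $\mu$ is

$$f(q)=q\ln\frac{z(q)}{z(r)}-\ln\frac{Z(z(q))}{Z(z(r))},\qquad f''=\frac{\phi'}{\chi}.$$

For $\kappa>0$ define the survival probability

$$P(T)=\langle e^{-\Gamma}\rangle_\mu,\qquad \Gamma=\kappa\int_0^Tg_1\,dt.\tag{7}$$

The infinite half-line is the limit $L\to\infty$ at fixed $T$. Our estimates need only $L/\sqrt T\to\infty$, so we keep $L$ finite.

For a density history $q(x,s)$ on $x\ge0$, $0\le s\le1$, put $m=\int_0^xq$. Subscripts $x$ and $s$ denote derivatives. Define

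$$A[q]=\tfrac12F(0)+\tfrac12F(1)+\int_0^1[K(s)+V(s)]\,ds,\tag{8}$$

$$F=\int f(q)\,dx,\qquad K=\int\frac{m_s^2}{4\chi}\,dx,\qquad V=\int\frac{\phi_x^2}{4\chi}\,dx=\int\Theta_x^2\,dx,$$

with $0/0=0$. This is a time-symmetric form of the action used in [3]. We call $q$ *admissible* if $0\le q\le r$, if $m_s$ and $q_x$ are square integrable, and if $q(0,s)=0$.

**Theorem.** *For all rates (6) and all $r,\kappa>0$,*

$$\lim_{T\to\infty}\frac{-\ln P(T)}{\sqrt T}=a(r):=\min_{q\ \rm admissible}A[q].\tag{9}$$

### B. Walkers and vacancies

Put $T=t/4$, so that the jump rates of Sec. II become 1 and 2. We use the standard correspondence between exclusion and zero-range models [11] in two ways.

Suppose the origin is vacant. Let $k_i$ count the walkers between the $(i-1)$th and the $i$th vacancy to its right. A cluster of size $k$ emits a walker in each direction at rate $\min(k,2)$. We therefore have (6) with

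$$g(k)=\min(k,2),\qquad\theta=0\qquad\text{(walker rates).}$$

With $y=z/2$, the weights are $2y^k$ for $k\ge1$, so that

$$Z=\frac{1+y}{1-y},\qquad q=\frac{2y}{1-y^2},\qquad \phi=\chi=z.$$

In the Gibbs state the $k_i$ are independent, with this law and mean $r$. The origin is entered from the right at rate $g_1$, whatever happens on the left. Hence

$$S_{RW}(t)=(1-\rho)\,P(t/4)^2,\qquad\kappa=1.\tag{10}$$

Suppose instead that the origin is occupied. Let $k_i$ count the vacancies between successive walkers. A vacancy crosses a walker at rate 2 if the receiving gap is empty, and at rate 1 otherwise. This is (6) with

$$g(k)=2\ \ (k\ge1),\qquad\theta=\tfrac14\qquad\text{(vacancy rates),}$$

and the gaps are independent with mean $1/r$. The walker at the origin leaves to the right at a rate between $g_1/2$ and $g_1$, and similarly to the left. Hence

$$\rho\,P_{\kappa=1}(t/4)^2\le S_{occ}(t)\le\rho\,P_{\kappa=1/2}(t/4)^2.\tag{11}$$

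The theorem now gives $\alpha_{RW}=a(r)$ with walker rates and $\alpha_{occ}=a(1/r)$ with vacancy rates.

## IV. The amplitude as the minimum of an action

We prove (9), using the block estimates of [12], the relative entropy method of [13] and the exponential martingales of [14]. The additional difficulties are the singular layer at the target and the unbounded domain. Throughout, $N=\sqrt T$, $x=i/N$ and $s=t/N^2$.

### A. Three preliminary facts

*Monotonicity.* The rate $c(k,l)$ increases with $k$ and decreases with $l$, so the basic coupling preserves the order of configurations [10]. The survival probability $u_t(k)$ from a configuration $k$ is therefore decreasing in $k$.

Let $Q$ be the stationary path law weighted by $e^{-\Gamma}/P(T)$. It is invariant under time reversal. At time $t$ its density with respect to $\mu$ is $h_t=u_tu_{T-t}/P(T)$, which is decreasing. By the Harris inequality [15], each one-time law of $Q$ is stochastically below $\mu$.

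*Local equilibrium.* For a law $p$ on the sites of an interval, let

$$\mathcal D(p)=\sum_{\{k,k'\}}\Big[\sqrt{p(k)\,c(k\to k')}-\sqrt{p(k')\,c(k'\to k)}\Big]^2,$$

summed over pairs of configurations related by one jump. It is convex in $p$ and decreases on taking marginals.

Consider laws $p_N$ on an interval of $O(N)$ sites, with mean particle number $O(N)$ and $\mathcal D(p_N)=O(1/N)$. Let $U$ be $g_i$, $c_i$ or $c_i'$, with equilibrium mean $\tilde U(q)$. Let a bar denote the average over $\ell$ sites starting at $i$. Then

$$\frac1N\sum_i\big\langle|\bar U-\tilde U(\bar k)|\big\rangle\to0\qquad(N\to\infty,\ \text{then }\ell\to\infty).\tag{12}$$

If $p_N$ is stochastically below $\mu$, this also holds with $\ell=\epsilon N$, as $N\to\infty$ and then $\epsilon\to0$.

These are the one-block and two-block estimates, proved for zero-range rates in Ch. 5 of [16]. That proof averages over translates of blocks and works equally on an interval. It covers (6) because

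$$(1-\theta\bar g)^2\,\tilde g(k)\le c(k,l)\le\tilde g(k),\qquad \tilde g(k)=w(k-1)/w(k),$$

and $\tilde g$ is a bounded nondecreasing zero-range rate with the same laws $\nu_z$.

*Regular histories.* We call $q$ *regular* if it is smooth and has the following three properties:

1. $0<q\le2r$ for $x>0$.
2. Near $x=0$, $q$ is a time-independent multiple of $x^2$.
3. For large $x$, $q=r$ and $m_s=0$.

We show that the action of any admissible history with $A<\infty$ is a limit of actions of regular ones. The convexity argument follows [17].

Put $n=m-\int_0^1m\,ds$. Since $n$, $n_s$ and $n_{xx}$ are square integrable, $n$ is continuous in $s$ with values in $H^1$. Also $f(q)\asymp(q-r)^2$ on $[0,r]$. Hence $q-r$ is continuous in $s$ with values in $L^2$.

Fix a static regular history $q^*\le r$. Extend $q$ by zero to $x<0$ and by even reflection in time. Shift it right by $\delta$, mollify on scale $\delta/2$, and mix the result with $q^*$ in the proportions $1-\delta$ and $\delta$. As $\delta\to0$, the terms $F(0)$ and $F(1)$ converge.

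The integrand of $K+V$ is comparable to the convex function $(m_s^2+q_x^2)/q$. By Jensen's inequality, the approximating integrands are bounded by functions converging in $L^1$. Generalized dominated convergence gives convergence of $A$.

Finally, replace the smoothed history by $r+\eta(q-r)+\eta'n$, where $\eta(x)$ falls smoothly from 1 to 0 on $[R,R+1]$. This replaces $m_s$ by $\eta m_s$. On that strip, $q-r$ and $n$ tend to zero in $H^1$, uniformly in $s$, as $R\to\infty$. The history is then regular and the change in $A$ tends to zero.

For regular histories $F'=-\int\phi_xm_s/\chi\,dx$. Therefore

$$A[q]=F(0)+\iint\frac{(\phi_x-m_s)^2}{4\chi}.\tag{13}$$

### B. Lower bound on the survival probability

Fix a regular $q$. Let $\nu^t$ be the product law with fugacities $z_i=z(q(i/N,s))$. Put $\zeta_i=\sqrt{z_{i+1}/z_i}$ and $E=-m_s/2\chi$. The field $E$ has compact support in $x>0$.

Start from $\nu^0$ and replace the rates by $c_ie^{B_i}$ and $c_i'e^{-B_i}$, where

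$$B_i=\ln\zeta_i+E(i/N,s)/N.$$

Let $h\nu^t$ be the law of this process, $\mathcal H(t)$ its entropy relative to $\nu^t$, and $\mathcal L_t$ its generator. The inequality $u\ln(v/u)\le v-u-(\sqrt v-\sqrt u)^2$ gives Yau's inequality

$$\mathcal H'+\mathcal G\le\langle\mathcal L_t^*1-\partial_t\ln\nu^t\rangle.\tag{14}$$

Here the adjoint is taken in $L^2(\nu^t)$, and $\mathcal G$ is the sum over all jumps of $\nu^t(k)\times\text{rate}\times(\sqrt{h(k')}-\sqrt{h(k)})^2$.

Detailed balance gives

$$\mathcal L_t^*1=-2\sum_i\sinh(E/N)\,(\zeta_ic_i-c_i'/\zeta_i).$$

The singular region near the target does not contribute to this sum. Expanding and summing by parts, we obtain

$$\mathcal L_t^*1-\partial_t\ln\nu^t=-\frac1{N^2}\sum_i\big[2E_xg_i+E(\ln z)_x(c_i+c_i')+(\ln z)_s(k_i-q)\big]+O(N^{-2}).\tag{15}$$

The entropy inequality bounds the mean number of particles in any fixed macroscopic interval by $C(N+\mathcal H)$. Gronwall's lemma then gives $\mathcal H+\int\mathcal G\,dt=O(N)$. Away from the target $\zeta_i=1+O(1/N)$, so there $\mathcal D\le C(\mathcal G+1/N)$. Thus (12) applies to the time-averaged law.

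We may therefore replace the bracket in (15) by

$$\Psi(\bar k)=2E_x\phi(\bar k)+2E(\ln z)_x\chi(\bar k)+(\ln z)_s(\bar k-q).$$

The term $\Psi(q)=2(E\phi)_x$ integrates to zero. Moreover $\Psi'(q)=0$, because $q_s=-2(\chi E)_x$ and $d\ln z=d\phi/\chi$. Hence

$$|\Psi(\bar k)-\Psi(q)|\le C\omega,\qquad\omega=\min(|\bar k-q|^2,|\bar k-q|).$$

By Bernstein's inequality, $\langle e^{\epsilon\ell\omega}\rangle_{\nu^t}\le C$ for some $\epsilon>0$ independent of $\ell$. The entropy and Hölder inequalities give $\langle\sum_i\omega\rangle\le C(\mathcal H+N/\ell)$. Applying Gronwall's lemma again and letting $\ell\to\infty$, we find

$$\sup_t\mathcal H+\int_0^T\mathcal G\,dt=o(N).$$

Now use Jensen's inequality for the change of path law. With $j(B)=Be^B-e^B+1$,

$$-\ln P(T)\le NF(0)+o(N)+\int_0^T\Big\langle\kappa g_1+\sum_i[c_i\,j(B_i)+c_i'\,j(-B_i)]\Big\rangle dt.\tag{16}$$

For $i>\delta N$ we have $NB_i\to(\phi_x-m_s)/2\chi$. Since $\mathcal H=o(N)$, we may replace $c_i+c_i'$ by $2\chi$. These bonds contribute $N$ times the integral in (13) over $x>\delta$, up to $o(N)$.

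It remains to bound the layer next to the target. There $z_i\asymp i^2/N^2$ and $0\le B_i\le C/i$. The remaining terms of (16), including $\kappa g_1$, are at most $C\sum_{i\le\delta N+1}\langle g_i\rangle/i^2$.

Let $b_i^2$ be the $\nu^t$-average of $h$ evaluated with one extra particle at $i$. Then $\langle\tilde g(k_i)\rangle=z_ib_i^2$. The triangle inequality in $L^2(\nu^t)$ gives $\sum z_i(b_{i+1}-b_i)^2\le C\mathcal G$, the sum running over the layer. Hardy's inequality

$$\sum_{i\le n}b_i^2\le2nb_n^2+8\sum_{i<n}i^2(b_{i+1}-b_i)^2$$

therefore yields

$$\sum_{i\le n}\frac{\langle g_i\rangle}{i^2}\le C\Big(\frac{\langle g_n\rangle}n+\mathcal G\Big).$$

Average this over $\delta N+1\le n\le2\delta N$. On this range the mean of $\langle g_n\rangle$ is $O(\delta^2)+o(1)$. The layer thus costs at most $CN\delta+o(N)$, with $C$ independent of $\delta$.

Letting $\delta\to0$ gives $\limsup(-\ln P)/N\le A[q]$. By Sec. IV A, this upper limit is at most the infimum $a$ in (9).

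### C. Upper bound on the survival probability

We first verify local equilibrium under $Q$. Let $H=-\mathcal L+\kappa g_1$, where $\mathcal L$ is the original generator. Put $u=u_{T-t}$ and $v=u_t$, and use primes for the values after a jump. For each pair of configurations,

$$(\sqrt{uv}-\sqrt{u'v'})^2\le(u-u')(v-v')+\tfrac14(u'v-uv')\ln\frac{u'v}{uv'}.$$

Differentiating $\Phi(t)=\frac12\langle h_t\ln(u/v)\rangle_\mu$ gives

$$P(T)\,\Phi'=\langle uHv\rangle_\mu+\tfrac12\sum_{\{k,k'\}}\mu(k)\,c(k\to k')\,(u'v-uv')\ln\frac{u'v}{uv'}.$$

Hence $\mathcal D(h_t\mu)\le\Phi'$. Since $\Phi(T)-\Phi(0)=-\ln P(T)-\langle h_0\ln h_0\rangle_\mu$, Sec. IV B gives

$$\int_0^T\mathcal D(h_t\mu)\,dt\le-\ln P(T)=O(N).\tag{17}$$

Both forms of (12) therefore hold for the time average of the laws of $Q$.

By stochastic domination, the rescaled empirical densities under $Q$ are tight. This applies to the space-time density and to those at $s=0,1$. Any joint subsequential limit is a random history $0\le q\le r$ whose law is invariant under $s\to1-s$.

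Choose $\lambda(x)\le0$ and $G(x,s)$, smooth and vanishing for large $x$. We do not require $G(0,s)=0$. Put

$$\mathcal Y=N^{-1}\sum_iG(i/N,s)(k_1+\dots+k_i),\qquad\Lambda(\lambda)=\ln\langle e^{\lambda k_1}\rangle_\mu.$$

Summation by parts gives

$$e^{-\mathcal Y}\mathcal Le^{\mathcal Y}=-\frac{G(1/N,s)}Ng_1-\Xi+O(N^{-2}),\qquad\Xi=\frac1{N^2}\sum_i\big[G_xg_i-\tfrac12G^2(c_i+c_i')\big].$$

Define

$$X=\sum_i[\lambda k_i(0)-\Lambda(\lambda)]+\mathcal Y_T-\mathcal Y_0+\int_0^T(\Xi-\partial_t\mathcal Y)\,dt.$$

For large $N$, the killing term $\kappa g_1$ dominates the boundary term $Gg_1/N$. The exponential martingale of $\mathcal Y$ then gives $\langle e^{X-\Gamma}\rangle_\mu\le C$, that is, $\langle e^X\rangle_Q\le C/P(T)$. For any finite family of test functions, Jensen's inequality gives

$$\langle\max X\rangle_Q\le-\ln P(T)+O(1).\tag{18}$$

Domination makes $X/N$ uniformly integrable. By (12) with $\ell=\epsilon N$, the variables $X/N$ converge jointly in law to

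$$J_{\lambda,G}[q]=\int[\lambda q(x,0)-\Lambda(\lambda)]\,dx+\Big[\int Gm\,dx\Big]_{s=0}^{s=1}-\iint(G_sm-G_x\phi+G^2\chi).$$

Put $I=\sup J_{\lambda,G}$ and let the finite family increase to a dense set. Along a subsequence realizing the lower limit, we get

$$\langle I[q]\rangle\le\liminf\,(-\ln P)/N.$$

The same bound holds for the time-reversed history $q^R$.

The supremum over $\lambda$ equals $F(0)$. By the Riesz representation theorem, finiteness of the two suprema over $G$ means that

$$\pm m_s-\phi_x=2\chi U_\pm$$

weakly, with

$$I[q]=F(0)+\iint\chi U_+^2,\qquad I[q^R]=F(1)+\iint\chi U_-^2.$$

Adding and subtracting these weak identities shows that $m_s$ and $\phi_x$ are square integrable. Because $G$ is free on the boundary, it also shows that $m$ attains its initial and final values and that $\phi(0,s)=0$.

Thus $q$ is admissible and $\frac12(I[q]+I[q^R])=A[q]$. It follows that

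$$a\le\langle A[q]\rangle\le\liminf\frac{-\ln P}N\le\limsup\frac{-\ln P}N\le a.$$

This proves (9). It also shows that the minimum is attained, and that all limit histories under $Q$ are almost surely minimizers.

## V. Dependence of the amplitude on density

### A. Explicit bounds

For all rates (6) we claim that

$$\sqrt{\tfrac23}\,W\le a\le W,\qquad W=2\int_0^r\sqrt{f(q)}\,d\Theta(q).\tag{19}$$

For walker rates this is (2). The static profile solving $\Theta_x=\sqrt f$ has $F=V=W/2$, which gives the upper bound.

For the lower bound take a regular history. The Cauchy–Schwarz inequality gives $FV\ge W^2/4$ and $|F'|\le4\sqrt{KV}$. With $F_*=\max_sF$,

$$K+V\ge\frac{W^2}{4F_*}+K+V\Big(1-\frac F{F_*}\Big)\ge\frac{W^2}{4F_*}+\frac{|F'|}2\sqrt{1-\frac F{F_*}}.$$

Integrate this in time. The terms $F(0)/2$ and $F(1)/2$ pay for extending both sweeps of $F$ down to zero. Hence

$$A\ge\frac{W^2}{4F_*}+\int_0^{F_*}\sqrt{1-\xi/F_*}\,d\xi=\frac{W^2}{4F_*}+\frac23F_*\ge\sqrt{\tfrac23}\,W.\tag{20}$$

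### B. Low density

Take walker rates, for which $\chi=\phi$ and $q-\phi=q^3/4+O(q^5)$. Put

$$e_\tau(x)=\mathrm{erf}\frac x{2\sqrt\tau},\qquad p=\ln e_{1-s},\qquad u_*=e_se_{1-s}.$$

The history $ru_*$ is the optimal one for independent walkers [3]. We have $p_s=-p_{xx}-p_x^2\ge0$ and $\iint p_s=-\int\ln e_1\,dx<\infty$.

Completing the square in (13) and integrating by parts gives

$$A=b+R_0+\iint\frac{(\phi_x-m_s-2\phi p_x)^2}{4\phi}-\iint(q-\phi)\,p_s.\tag{21}$$

Here $b=\int\ln[Z(z)/Z(ze_1)]\,dx$ with $z=z(r)$. The term $R_0\ge0$ is the integrated relative entropy of the initial profile with respect to the fugacities $ze_1(x)$.

The identity also holds for $q=ru_*$, as one sees by integrating over $\epsilon\le s\le1-\epsilon$ and letting $\epsilon\to0$. For this history $m_s=q_x-2qp_x$, so $R_0$ and the square term are both $O(r^5)$. This gives the upper bound in

$$a=b-\frac{r^3}4\iint u_*^3\,p_s+o(r^3).\tag{22}$$

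For the lower bound choose regular histories with $A\le a+r^4$. By (21) and dominated convergence, it suffices to show that $q/r\to u_*$ locally in measure.

The square term in (21) is $O(r^3)$, and so is its counterpart for the reversed history. Averaging the two eliminates $m_s$ and gives

$$\iint u_*v_x^2=O(r^2),\qquad v=\sqrt{\phi/(ru_*)}.$$

So $v$ becomes independent of $x$ on compact subsets of $x>0$. By (20), $F(s)\le\frac32A=O(r)$, and hence $\int(q/r-1)^2dx\le C$ for every $s$. The mean of $(v-1)^2$ over $[R,2R]$ is therefore at most $C/R+o(1)$. Since $R$ is arbitrary, $v\to1$ locally in measure. This proves (22).

To evaluate (22), use $\ln Z=z+z^3/12+O(z^5)$ and $z=r-r^3/4+O(r^5)$. We get

$$a=\frac2{\sqrt\pi}\Big(r-\frac{r^3}4\Big)+\frac{r^3}{12}\Big[\int(1-e_1^3)\,dx-\iint e_s^3\,\partial_s(e_{1-s}^3)\Big]+o(r^3).$$

Now $e_\tau^3$ is the distribution function of $\sqrt{2\tau}\,M$. The first integral is thus $\sqrt2\langle M\rangle$. With $s_*=M'^2/(M^2+M'^2)$, the second is

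$$\Big\langle\int_0^{s_*}\frac{M'\,ds}{\sqrt{2(1-s)}}\Big\rangle=\sqrt2\,\langle M\rangle-\sqrt2\,\Big\langle\frac{MM'}{\sqrt{M^2+M'^2}}\Big\rangle.$$

This proves the formula for $\gamma$ in (3). The average in (3) is at most $\langle M\rangle/\sqrt2\le\sqrt{3/2}$, so $\gamma>0.12$ and the correction does not vanish. The value $0.164$ comes from quadrature by hand and is not used below.

For general rates put $q=ru$. Uniformly in $0\le u\le1$, the integrands of $A/r$ differ by factors $1+O(r)$ from those obtained with

$$\phi=\chi=g(1)q,\qquad f=q\ln(q/r)-q+r.$$

Rescaling $x$ shows that the minimum of this linear problem is proportional to $\sqrt{g(1)}$. Comparison with the walker case gives $a(r)\sim2r\sqrt{g(1)/\pi}$. The vacancy rates have $g(1)=2$, which yields the behaviour of $\alpha_{occ}$ stated in Sec. II B.

### C. High density

Let $\theta=0$ and $g(k)=\min(k,d)$, with $d=2$ for the walkers or $d=1$ for the SEP. In both cases $\Theta=\sqrt\phi<\sqrt d$, $\ln Z=\ln(1+q)+O(1)$ and $q\ln(d/z)\le1$. Thus, for $q\le r$,

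$$\ln r-\ln(1+q)-C\le f(q)\le\ln r+C.$$

By (19), $a\le2\sqrt{d(\ln r+C)}$.

For the converse take a minimizer. Put $\bar V=\int V\,ds$ and choose $s$ with $V(s)\le\bar V$. Fix a density $q_1$ and put $l=\phi(q_1)/\bar V\ge\phi(q_1)/a$. Since $\Theta^2\le xV(s)$, we have $q(x,s)\le q_1$ for $x\le l$.

For $s'=0,1$ we have $\int[m(x,s')-m(x,s)]^2dx\le4da$. As $m$ increases with $x$,

$$m((1-\epsilon)l,s')\le q_1l+\sqrt{4da/(\epsilon l)}.$$

The mean density on $[0,(1-\epsilon)l]$ at time $s'$ is therefore $O(1+a^2)=O(\ln r)$. By convexity of $f$,

$$a\ge(1-\epsilon)\,l\,[\ln r-O(\ln\ln r)]+\frac{\phi(q_1)}l.$$

Minimize over $l$, and let $r\to\infty$, then $q_1\to\infty$ and $\epsilon\to0$. This gives

$$a(r)\sim2\sqrt{d\ln r},\tag{23}$$

which for $d=2$ is (4).

## VI. Non-monotonicity of $\alpha$ and further comments

We now prove (5). Apart from the events counted by $S_{RW}$ and $S_{occ}$, the spin picture allows the origin to be vacated at some time $\tau$ and never entered again.

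Consider a departure to the right. By reversibility, its probability density is the equilibrium average of three factors:

- the bounded jump rate;
- the probability of staying occupied for time $\tau$ from the configuration before the jump;
- the probability of staying vacant for time $t-\tau$ from the configuration after it.

Given that site 0 is occupied and site 1 vacant, the cluster sizes on both sides are independent. The third factor decreases with these sizes, by Sec. IV A.

The second factor increases with them. To see this, let $n_-$ and $n_+$ be the numbers of walkers in the central cluster on either side of the origin. While the central walker is held fixed, each side is a zero-range process with nondecreasing rates, in which $n_\pm$ emits at rate 2 whenever it is positive. The central walker leaves at total rate 2 if $n_-n_+=0$, and cannot leave otherwise. This rate is decreasing in $n_\pm$, so the basic coupling gives the claim.

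The Harris inequality now factorizes the average. The laws before and after the jump have bounded densities with respect to the Gibbs state. Therefore

$$0\le S_{SP}-S_{RW}-S_{occ}\le C\int_0^tS_{occ}(\tau)\,S_{RW}(t-\tau)\,d\tau.$$

Since $\sqrt\tau+\sqrt{t-\tau}\ge\sqrt t$, equation (5) follows.

Next we show that the two branches cross at an angle. Rescaling $q\to(r'/r)q$ changes each integrand of $A$ by a factor $1+O(|r'-r|)$. Hence $a$ is locally Lipschitz.

Differentiating (7) and using conservation of particles gives, for every $t\le T$,

$$-\frac{\partial\ln P}{\partial\ln z}=\sum_i\big(r-\langle k_i(t)\rangle_Q\big).$$

Each term is nonnegative, by domination. For an admissible history, the Cauchy–Schwarz inequality gives

$$V(s)\int(r-q)\,dx\ge B(r)^2,\qquad B(r)=\int_0^r\sqrt{r-q}\;d\Theta(q)>0.$$

A minimizer has $\int V\,ds\le a$, and so $\iint(r-q)\ge B^2/a$. Limit histories under $Q$ are minimizers, so Fatou's lemma gives

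$$a(r_2)-a(r_1)\ge\int_{r_1}^{r_2}\frac{B(r)^2}{a(r)}\,d\ln z(r).$$

Thus $\alpha_{RW}$ increases with $\rho$ and $\alpha_{occ}$ decreases, both with slopes locally bounded away from zero. They vanish as $\rho\to0$ and $\rho\to1$ respectively. They therefore cross exactly once, and the maximum of $\alpha_{SP}$ is a kink. Below $\rho_c$ the cheapest way to avoid a visit is to keep the site empty. Above $\rho_c$ it is to keep the initial walker in place.

A comment on the SEP is in order. The continuation in the arXiv version of [5], specialized to survival, gives an amplitude that stays below $\zeta(3/2)/\sqrt\pi$ for $\rho>1/2$. Equation (23) with $d=1$ shows that this continuation cannot hold near $\rho=1$.

Finally, Ref. [1] does not specify the law of the initial positions, so we also consider independently occupied sites in the random walker picture. The cluster sizes are then geometric, with law $(1-\rho)\rho^k$. This law lies stochastically between the stationary laws with $y_-=\rho/(2-\rho)$ and $y_+=\rho$. By monotonicity, the lower and upper limits of $-\ln S_{RW}/\sqrt t$ lie between the corresponding values of $a$. So $\beta=1/2$ for this start too, and both limits obey (4).

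The low density expansion, however, changes. Let $\psi_i(\tau)$ be the survival probability of one free walker started at $i$. Applying the generator to $\prod_i\psi_i(T-t)^{k_i}$ gives

$$\big\langle e^{-\Gamma-\Upsilon}\big\rangle=\prod_i[1+r(1-\psi_i(T))]^{-1},\qquad\Upsilon=\int_0^T\sum_i(k_i-g_i)\,\partial_t\ln\psi_i(T-t)\,dt\ge0.$$

By Jensen's inequality, $\ln P$ exceeds the logarithm of this product by at most $\langle\Upsilon\rangle_Q$, where $Q$ now refers to the geometric start.

The geometric law has a decreasing density with respect to the stationary law with $y_+$. As in Sec. IV A, the one-time laws of $Q$ lie below that stationary law. Since $k-g(k)$ is increasing,

$$\langle\Upsilon\rangle_Q\le C\rho^3\sum_i|\ln\psi_i(T)|=O(\rho^3\sqrt T).$$

Both limits therefore equal

$$\int_0^\infty\ln[1+r\,\mathrm{erfc}(x/2)]\,dx+O(\rho^3)=\frac2{\sqrt\pi}\Big(\rho+\frac{\rho^2}{\sqrt2}\Big)+O(\rho^3).$$

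For this start the replacement $\rho\to\rho/(1-\rho)$ fails already at second order.

## VII. Summary and conclusions

For every model in the class (6), started in equilibrium, the survival probability decays as $\exp[-(a+o(1))\sqrt T]$. The amplitude $a$ is the minimum of (8) and obeys the explicit bounds (19). For the walkers of [1], this establishes the exponent $1/2$ in both pictures at all densities. It also gives the first correction to the independent walker formula, the divergence at close packing, and the origin of the maximum in the spin picture.

We have not obtained closed forms for $\alpha$ or $\rho_c$. For independently placed walkers we have proved the exponent and both density limits in the random walker picture, but not the convergence of $-\ln S/\sqrt t$ at fixed density.
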